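\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bq}{\mathbf q}
\newcommand{\Block}{\mathcal B}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{Graded resolutions over Hecke algebras of type $A$}
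\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hecke algebra of type $A$ at a primitive $e^{th}$ root of unity in
characteristic zero, where $e\geq3$. We prove that the $i^{th}$ term of the minimal
graded projective resolution of a simple module is generated in degrees between
$i$ and $ei/(e-1)$, and that this slope is optimal in every non-simple block.
It follows that the Lascoux-Leclerc-Thibon polynomials determine $\Ext^i$ between
all simple modules for $i\leq e-2$, and that all blocks are quadratic when $e\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hecke_n$ be the Hecke algebra of $S_n$ at a primitive $e^{th}$ root of unity
in characteristic zero. Lascoux, Leclerc and Thibon \cite{LLT} defined polynomials
$d_{\nu\lambda}(v)$ whose values at $1$ are its decomposition numbers \cite{A1}.
Brundan and Kleshchev \cite{BK1,BK2} explained the variable $v$ by a grading on
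$\Hecke_n$, and Ariki \cite{A2} carried this over to the $q$-Schur algebra.
In Kazhdan-Lusztig theory, such polynomials have a second meaning: they give the
extension groups between simple modules. This holds for the $q$-Schur algebra,
which is Koszul (Chuang and Miyachi; see \cite{SVV}). The Hecke algebra fails to be
Koszul already for $n=e$.

Our purpose is to measure this failure, for all $n$ and in all homological degrees.
For $e\geq3$ and self-dual graded simple modules $D^\lambda$, $D^\mu$, we prove that
$$
\Ext^i(D^\lambda,D^\mu\langle j\rangle)\neq0\quad\Longrightarrow\quad
i\leq j\leq\frac{e}{e-1}\,i
$$
in the graded category. No smaller slope works in any non-simple block.
The inequality gives a formula for ungraded extension groups. If $C(v)$ is the
matrix with entries $\sum_\nu d_{\nu\lambda}(v)d_{\nu\mu}(v)$, then
$$
\sum_{i\geq0}\dim\Ext^i_{\Hecke_n}(D^\lambda,D^\mu)\,v^i\equiv
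\bigl(C(-v)^{-1}\bigr)_{\lambda\mu}\pmod{v^{e-1}}.
$$
For $e\geq4$, it also shows that the basic algebra of every block is defined by
quadratic relations, and that every extension of degree at most $e-2$ between
simple modules comes from the $q$-Schur algebra. We do not obtain the individual
dimensions for $i>e-2$, and we say nothing about positive characteristic.

For blocks of weight one, the inequality is the almost Koszul property studied by
Brenner, Butler and King \cite{BBK}. Other earlier results on the structure of
blocks concern special families, such as Rouquier blocks \cite{CT} and blocks of
weight two \cite{CTu}, and Benson, Erdmann and Mikaelian \cite{BEM} computed the
cohomology of the trivial module. The comparison theorems for the Schur functor in
\cite{KN,HN} hold in a range of degrees similar to ours, but they do not cover
arbitrary pairs of simple modules.

We regard simple modules as $\ell$-adic local systems on configuration space, let
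the points collide in groups of $e$, and apply Deligne's theorem on local monodromy.
This reduces the problem to $\Hecke_e$. The idea of deducing linearity of
resolutions from Frobenius weights is that of \cite{BGS}. Galois actions on braid
groups and on their Hecke representations are studied in \cite{IM,Ma}, and
restriction to a tensor power of $\Hecke_e$, which rests on a theorem of Du
\cite{Du}, is also the starting point of \cite{BEM}.

\section{Preliminaries I; the Hecke algebra}

Modules are finite dimensional left modules, and we allow gradings by real numbers.
We put $M\langle j\rangle_d=M_{d-j}$. For graded modules over a finite dimensional
graded algebra $B$, we have
$$
\Ext_B^i(M,M')=\bigoplus_j\Ext_B^{i,j}(M,M'),
$$
where $\Ext_B^{i,j}(M,M')$ is the $i^{th}$ extension group from $M$ to
$M'\langle j\rangle$ in the graded category. It is computed by those maps in the
bar complex $\Hom(B^{\otimes\bullet}\otimes M,M')$ which lower degrees by $j$.

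\begin{defn}
We call $B$ \emph{positive} if $B=B_0\oplus B_{\geq1}$ and $B_0$ is semisimple.
\end{defn}

If $B$ is positive and its simple modules are placed in degree $0$, then
$\Ext^{i,j}$ between them vanishes for $j<i$. The groups $\Ext^{1,j}$ and
$\Ext^{2,j}$ count the minimal generators and the minimal relations of degree $j$
of $B$ over $B_0$.

Let $F$ be a field of characteristic zero and $q\in F$ a primitive $e^{th}$ root of
unity, where $e\geq2$. The algebra $\Hecke_n$ is the quotient of the group algebra
of the braid group $\Br_n=\langle T_1,\dots,T_{n-1}\rangle$ by the relations
$(T_i-q)(T_i+1)=0$. It is semisimple for $n<e$, so we assume $n\geq e$.

We call the grading of \cite{BK1} the \emph{KLR grading}. Each $e$-restricted
partition $\lambda\vdash n$ labels a self-dual graded simple module $D^\lambda$,
with graded projective cover $P^\lambda$. The basic algebra of a block is
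$\End(\bigoplus_\lambda P^\lambda)^{op}$, where $\lambda$ runs through the block.
The following is \cite[Corollary 5.15]{BK2}, together with the graded cellularity
and the graded symmetry proved in \cite{HM}.\footnote{Our variable $v$ records the
shift $\langle1\rangle$. It is the inverse of the variable used for graded
decomposition numbers in \cite{A2}.}

\begin{thm}\label{KLR}
The graded Cartan matrix $C(v)=([P^\lambda:D^\mu]_v)$ of a block of weight $w$ has
the entries $\sum_\nu d_{\nu\lambda}(v)d_{\nu\mu}(v)$, where the $d_{\nu\lambda}(v)$
are the polynomials of \cite{LLT}. In particular, $C(0)$ is the identity matrix and
the basic algebra is positive. Moreover, $C(v)=v^{2w}C(v^{-1})$.
\end{thm}

Taking the Euler characteristic of a minimal projective resolution, we obtain the
identity of power series
\begin{equation}\label{Euler}
\sum_{i,j}(-1)^i\dim\Ext^{i,j}_{\Hecke_n}(D^\lambda,D^\mu)\,v^j
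=\bigl(C(v)^{-1}\bigr)_{\lambda\mu}.
\end{equation}

Throughout the paper, we write
$$
A=\Hecke_e,\qquad m=\lfloor n/e\rfloor,\qquad\alpha=\frac{e}{e-1},
$$
and we identify $A^{\otimes m}$ with the parabolic subalgebra of $\Hecke_n$ of type
$(e^m,1^{n-em})$. The next result is \cite[Theorem 2.7]{Du}.

\begin{thm}\label{Du}
Every $\Hecke_n$-module is projective relative to $A^{\otimes m}$. Hence restriction
$\Ext^i_{\Hecke_n}(M,M')\to\Ext^i_{A^{\otimes m}}(M,M')$ is injective.
\end{thm}

The structure of $A$ is well known \cite{U}. All its blocks but the principal one
are simple. The principal block is a Brauer tree algebra whose tree is a line, with
the hook partitions as vertices and with no exceptional vertex. We denote its simple
modules by $K_1,\dots,K_{e-1}$. The projective cover $Q_a$ of $K_a$ has head and socle
$K_a$, and
$$
\Rad Q_a/\Soc Q_a\simeq K_{a-1}\oplus K_{a+1},\qquad\text{where }K_0=K_e=0.
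$$

We also use the Hecke algebra over $F[[h]]$ with the parameter $\bq=q(1+h)$. It is
split semisimple over $F((h))$, with irreducible characters $\chi_\nu$ for
$\nu\vdash n$. Its symmetrizing trace is
\begin{equation}\label{Schur}
\tau=\sum_\nu\chi_\nu/s_\nu,
\end{equation}
where $s_\nu$ is a power of $\bq$ times the product of $(\bq^k-1)/(\bq-1)$ over the
hook lengths $k$ of $\nu$. See \cite{GP}. Thus the order of $s_\nu$ at $h=0$ is the
$e$-weight of $\nu$.

The graded algebra $\Hecke_n$ and its simple modules are defined over $\Q(q)$.
We therefore lose nothing by taking $F=\overline{\Q}_\ell$ for a prime $\ell$,
as we do from now on.

\section{Preliminaries II; Frobenius weights}

Fix an isomorphism $\iota:F\simeq\C$ and a power $N$ of a prime $p\neq\ell$.
An automorphism of a finite dimensional vector space defines a grading on it: the
part of degree $d$ is the sum of the generalized eigenspaces for the eigenvalues $c$
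with $|\iota c|=N^{d/2}$. An algebra automorphism gives an algebra grading, and a
compatible automorphism of a module gives a module grading.

Let $X$ be a smooth, geometrically connected variety over $\FF_N$. We denote by
$\pi(X)$ the maximal prime-to-$p$ quotient of its geometric fundamental group, and by
$W(X)$ the corresponding quotient of its Weil group:
$$
1\to\pi(X)\to W(X)\to\Z\to0.
$$
A \emph{Frobenius element} is an element of $W(X)$ which lifts the arithmetic
Frobenius. Every point of $X(\FF_N)$ determines one, up to conjugacy.
By a \emph{sheaf} on $X$, we mean a continuous $\ell$-adic representation of $W(X)$.
We say that it is \emph{pure of degree $d$} if it is pointwise $\iota$-pure of
weight $-d$ in the sense of \cite{De1}. In that case, the Frobenius element of any
rational point puts the whole representation in degree $d$.

Let $Y$ be another such variety, $V\subseteq Y\times\mathbb A^1$ an open neighborhood
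of $Y\times\{0\}$, and $V^*$ the part of $V$ where the last coordinate $t$ is nonzero.
Consider a finite \'etale cover of $V^*$ whose geometric monodromy has order prime
to $p$. By Abhyankar's lemma, it extends over $t=0$ after we adjoin a root of $t$, and
we may restrict the extension to $Y$. This defines a homomorphism
$$
\psi:W(Y)\to W(V^*)
$$
over $\Z$. The image of $\pi(Y)$ commutes with a generator $\gamma\in\pi(V^*)$ of the
inertia group at $t=0$. See \cite[1.7.8]{De1}.

We need the following theorems of Deligne and Lafforgue.

\begin{thm}\label{Weil}
Let $M$ be a sheaf.
\begin{itemize}
\item[(a)]
If $M$ is irreducible on $\pi(X)$, then its twist by a suitable character of $\Z$ is
pure of degree $0$.
\item[(b)]
If $M$ is pure on $X$, then it is semisimple on $\pi(X)$. If it is pure of degree $0$,
then $H^1(\pi(X),M)$ lies in degrees $\leq-1$.
\item[(c)]
Let $M$ be pure of degree $d$ on $V^*$, and let $\eta$ be the logarithm of the
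unipotent part of $\gamma$ on $M$. Suppose that $\eta^2=0$. Then
$$
M/\Ker\eta,\qquad\Ker\eta/\eta M,\qquad\eta M
$$
are sheaves on $Y$ through $\psi$, and they are pure of degrees $d-1$, $d$ and $d+1$.
\end{itemize}
\end{thm}
\begin{proof}
For (a), a twist has determinant of finite order by \cite[1.3.4]{De1}, and it is then
pure of weight $0$ by \cite[VII.6, VII.7]{La} and \cite[1.5--1.9]{De2}.
For (b), see \cite[3.4.1(iii), 3.3.5]{De1}, and note that $H^1(\pi(X),M)$ embeds in
the first \'etale cohomology group. Part (c) is the purity of the monodromy
filtration \cite[1.8.4--1.8.7]{De1}.
\end{proof}

We apply this to finitely many varieties, all of which are defined over $\Q$.
For large $p$, the group $\pi(X)$ of the reduction is the prime-to-$p$ completion of
$\pi_1(X(\C))$. This follows from \cite[XIII, 2.9]{SGA} once we choose a normal
crossings compactification over $\Q$. Up to conjugation, these identifications are
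compatible with morphisms, and they take a small loop around a divisor to a generator
of inertia. The construction of $\psi$ also commutes with reduction, by the relative
form of Abhyankar's lemma \cite[XIII, 5.5]{SGA}. So $\psi$ is given on $\pi(Y)$ by
pushing loops in $Y(\C)$ to a small positive value of $t$.

\section{The weight grading}

Let $U_n$ be the variety of $n$-element subsets of the affine line, that is, of monic
polynomials of degree $n$ with nonzero discriminant. Then $\pi_1(U_n(\C))=\Br_n$.
Everything in this section is done for $n$ and for $e$ at the same time.

Let $\bH_n$ be the Hecke algebra over $\Lambda=\Z_\ell[q][[h]]$ with the parameter
$\bq=q(1+h)$. The profinite group $\bH_n^\times$ has an open pro-$\ell$ subgroup.
So, for large $p$, the map $\Br_n\to\bH_n^\times$ extends to a continuous homomorphism
$$
\rho:\pi(U_n)\to\bH_n^\times.
$$
We fix a large $p$, and we choose $N$ so that $N\equiv1\pmod{2e}$ and all our varieties
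have points over $\FF_N$. Let $\theta$ be the continuous $\Z_\ell[q]$-algebra
automorphism of $\Lambda$ with $\theta(1+h)=(1+h)^N$. Note that $\theta(\bq)=\bq^N$.

\begin{lem}\label{auto}
For each Frobenius element $\sigma\in W(U_n)$, there is a $\theta$-semilinear ring
automorphism $\phi_\sigma$ of $\bH_n$ such that
$\phi_\sigma(\rho(g))=\rho(\sigma g\sigma^{-1})$ for $g\in\pi(U_n)$.
\end{lem}
\begin{proof}
Each $T_i$ generates an inertia group of the discriminant, which is a geometrically
irreducible divisor defined over $\FF_N$. As Frobenius acts on tame inertia by the
$N^{th}$ power, $\sigma T_i\sigma^{-1}$ is conjugate to $T_i^N$ in $\pi(U_n)$.
Since $N$ is odd, it follows that $\rho(\sigma T_i\sigma^{-1})$ is a root of
$(X-\bq^N)(X+1)$. These elements also satisfy the braid relations, so they define a
$\theta$-semilinear endomorphism $\phi_\sigma$. The required formula holds on $\Br_n$,
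and hence everywhere by continuity. The image of $\phi_\sigma$ contains $\Lambda$ and
$\rho(\pi(U_n))$, so $\phi_\sigma$ is surjective. It is bijective because $\bH_n$ is
free of finite rank over $\Lambda$.
\end{proof}

Putting $h=0$ and extending scalars, we obtain an $F$-algebra automorphism
$\phi_\sigma$ of $\Hecke_n$. We call the resulting grading the \emph{$\sigma$-grading}.

The automorphism $\phi_\sigma$ permutes the simple $\Hecke_n$-modules, and
$\chi\mapsto\theta^{-1}\chi\phi_\sigma$ permutes the characters $\chi_\nu$. These
permutations do not depend on $\sigma$. We replace $N$ by a power so that both are
trivial. Then each $D^\lambda$ extends from $\pi(U_n)$ to $W(U_n)$. Using Theorem
\ref{Weil}(a), we fix an extension which is pure of degree $0$. In this way,
$D^\lambda$ is a graded module for every $\sigma$-grading.

\begin{lem}\label{independent}
The dimension of $\Ext^{i,j}_{\Hecke_n}(D^\lambda,D^\mu)$ for the $\sigma$-grading does
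not depend on $\sigma$.
\end{lem}
\begin{proof}
The bar complex shows that the grading on $\Ext^i$ comes from the automorphism which
$\sigma$ induces on it. If we replace $\sigma$ by $g\sigma$ with $g\in\pi(U_n)$, we
compose this automorphism with the one induced by the unit $\rho(g)$, acting on the
algebra by conjugation and on the modules by multiplication. The latter is the
identity on $\Ext^i$.
\end{proof}

We denote this dimension by $E^{i,j}_{\lambda\mu}$.

\begin{defn}
Fix a point of $U_n(\FF_N)$. The \emph{weight grading} is the $\sigma$-grading for a
Frobenius element $\sigma$ of this point.
\end{defn}

\begin{prop}\label{positive}
The weight grading is positive. If $\Block$ is a block of weight $w$, then
$\Soc\Block=\Block_{2w}$, and $\Block$ has a symmetrizing trace which vanishes outside
degree $2w$.
\end{prop}
\begin{proof}
Write $J=\Rad\Hecke_n$. Each $D^\lambda$ lies in degree $0$ by purity, and so does
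$\Hecke_n/J$. There is a Frobenius equivariant embedding
$$
\Ext^1_{\Hecke_n}(D^\lambda,D^\mu)\hookrightarrow
H^1\bigl(\pi(U_n),\Hom_F(D^\lambda,D^\mu)\bigr).
$$
Hence $E^{1,j}_{\lambda\mu}=0$ for $j<1$, by Theorem \ref{Weil}(b). Thus $J/J^2$, and
therefore $J$, lies in degrees $\geq1$. This is positivity.

Extend $\phi=\phi_\sigma$ and $\theta$ to $F[[h]]$. The map $\theta^{-1}\tau\phi$ is an
$F[[h]]$-linear trace, so it has the form $x\mapsto\tau(ux)$ for a central element $u$.
By \eqref{Schur}, it is also equal to $\sum_\nu\chi_\nu/\theta^{-1}(s_\nu)$. So $u$ acts
on the representation $\nu$ by the scalar $s_\nu/\theta^{-1}(s_\nu)$. If $\nu$ has
weight $w$, this is congruent to $N^w$ modulo $h$, because $\theta(h)\equiv Nh$ modulo
$h^2$. Therefore the image of $u-N^w$ in $\Block$ is central and nilpotent, and
$$
\tau(\phi(x))=N^w\tau(x)\qquad\text{for }x\in\Soc\Block.
$$
It follows that $\tau$ vanishes on $(\Soc\Block)_d$ for $d\neq2w$. This subspace is an
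ideal by positivity, so it is zero. Thus the socle lies in degree $2w$. As the top
degree part of $\Block$ is contained in the socle, $\Soc\Block=\Block_{2w}$.

Finally, compose $\tau$ with the projection to $\Block_{2w}$. The result is a trace
which agrees with $\tau$ on the socle, so it is symmetrizing.
\end{proof}

We always give $A=\Hecke_e$ its weight grading, and we denote the chosen point by
$x\in U_e(\FF_N)$. Simple $A$-modules and the heads of the $Q_a$ are placed in degree $0$.
By Proposition \ref{positive}, $\Soc Q_a$ is the part of $Q_a$ of degree $2$. Any
degree $d\neq0,2$ which occurs in $Q_a$ satisfies $d\geq1$ and $2-d\geq1$. Hence
$$
A=A_0\oplus A_1\oplus A_2,\qquad (Q_a)_1\simeq K_{a-1}\oplus K_{a+1}.
$$

The next lemma is a form of a computation in \cite{BBK}.

\begin{lem}\label{weight one}
Let each of $K$ and $K'$ be either a simple $A$-module or one of the modules
$Q_a\langle-1\rangle$. If $\Ext_A^{i,j}(K,K')\neq0$, then $j\in\Z$ and $j\leq\alpha i$.
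\end{lem}
\begin{proof}
All degrees are integers. If one of the modules is projective, and so injective, then
$i=0$. The head of $K$ lies in degree $-1$ or $0$, and the socle of $K'$ lies in degree
$0$ or $1$. In fact, $Q_a\langle-1\rangle$ is generated in degree $-1$, the lowest
degree that can occur in $K'$, while a simple module maps to the socle of $K'$. So no
homomorphism lowers degrees, and $j\leq0$.

It remains to resolve $K_a$. Let $\Gamma$ be the adjacency matrix of the path with
vertices $1,\dots,e-1$, and define classes of $A_0$-modules by
$$
t_{-1}=0,\qquad t_0=[K_a],\qquad t_{i+1}=\Gamma t_i-t_{i-1}.
$$
The eigenvalues of $\Gamma$ are $2\cos(k\pi/e)$ for $1\leq k<e$. On the $k^{th}$
eigenspace, the component of $t_i$ is that of $t_0$ multiplied by
$\sin((i+1)k\pi/e)/\sin(k\pi/e)$. Hence $t_{e-1}=0$. The eigenvector for $k=1$ has
positive entries, so $t_i\neq0$ for $0\leq i\leq e-2$.

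We claim that, for $0\leq i\leq e-1$, the syzygy $\Omega^iK_a$ consists of $t_i$ in
degree $i$ and $t_{i-1}$ in degree $i+1$. Assume this for some $i\leq e-2$. The module
$\Omega^iK_a$ is indecomposable, since $A$ is self-injective, and $t_i\neq0$. So it is
generated in degree $i$, as a generator in degree $i+1$ would split off. Its projective
cover consists of $t_i$, $\Gamma t_i$ and $t_i$ in degrees $i$, $i+1$ and $i+2$, which
gives the claim for $i+1$.

In particular, $\Omega^{e-1}K_a$ is a simple module in degree $e$. So the $i^{th}$ term
of the minimal resolution of $K_a$ is generated in degree $i+\lfloor i/(e-1)\rfloor$.
\end{proof}

\section{Pure modules}

Let $\eta\in A$ be the logarithm of the unipotent part of the full twist
$(T_1\cdots T_{e-1})^e$. It is central and nilpotent. As $K_a$ does not occur in
$(Q_a)_1$, there are no nonzero central elements of degree $1$. Hence $\eta\in A_2$
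and $\eta^2=0$. Observe that
\begin{equation}\label{A2}
A_2=A_1A_1\quad(e\geq3),\qquad A_2=F\eta\quad(e=2).
\end{equation}

For $r\geq1$, write $A^{\otimes r}=A\otimes A'$. Given a graded $A^{\otimes r}$-module
$M$, we let $\eta$ act through the first factor, and we put
$$
M^0=M,\quad M^1=\Ker\eta,\quad M^2=\eta M,\quad M^k=0\;\;(k\geq3),
$$
and $\gr^kM=M^k/M^{k+1}$.

\begin{defn}
A graded $A^{\otimes r}$-module $M$ is \emph{pure of degree $d$} if either
\begin{itemize}
\item[(1)] $r=0$ and $M=M_d$, or
\item[(2)] $r\geq1$ and, for $k=0,1,2$, the module $\gr^kM$ is semisimple over the first
factor $A$ and is pure of degree $d+k-1$ over $A'$.
\end{itemize}
\end{defn}

A graded direct summand of a pure module is pure of the same degree.

\begin{prop}\label{restriction}
There is a Frobenius element $\sigma\in W(U_n)$ with the following properties.
The $\sigma$-grading on $\Hecke_n$ restricts to the tensor product grading on
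$A^{\otimes m}$, and every $D^\lambda$ is pure of degree $0$ as an $A^{\otimes m}$-module.
\end{prop}
\begin{proof}
For $0\leq k\leq m$, let $X_k$ be the variety of $(n-ke)$-element subsets of
$\mathbb A^1\setminus\{1,\dots,k\}$, and let $Y_k=U_e^k\times X_k$. Thus $Y_0=U_n$.
For $k\geq1$, let $V_k\subseteq Y_k\times\mathbb A^1$ consist of those
$(z_1,\dots,z_k,y,t)$ for which the set $k+tz_k$ is disjoint from
$y\cup\{1,\dots,k-1\}$. This is an open neighborhood of $Y_k\times\{0\}$, and we have
the morphism
$$
V_k^*\to Y_{k-1},\qquad
(z_1,\dots,z_k,y,t)\mapsto\bigl(z_1,\dots,z_{k-1},\,y\cup(k+tz_k)\bigr).
$$
Composing with the homomorphisms $\psi$ of Section 3, we obtain
$$
W(Y_m)\xrightarrow{\psi_m}W(Y_{m-1})\to\cdots\xrightarrow{\psi_1}W(U_n).
$$
We number the factors $\pi(U_e)$ of $\pi(Y_k)$ by $1,\dots,k$. The description of
$\psi$ over $\C$ shows the following. The map $\psi_k$ is the identity on the first
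$k-1$ factors, and it lets the $k^{th}$ factor braid a small cluster of $e$ points
near $k$. So, for a suitable choice of base paths, the composite is the standard
parabolic embedding on $\Br_e^m$. The loop around $t=0$ in $V_k^*$ rotates the $k^{th}$
cluster once. So its image in $\pi(Y_{k-1})$ is the image of the full twist of the
$k^{th}$ factor.

Choose $y\in X_m(\FF_N)$, take the Frobenius element of $(x,\dots,x,y)\in Y_m$, and
let $\sigma$ be its image in $W(U_n)$. It acts on each factor $\pi(U_e)$ as the
Frobenius element of $x$ does. The first assertion now follows from Lemma \ref{auto}.

For the second, we prove the following by descending induction on $k$. Let $M$ be a
pure sheaf of degree $d$ on $Y_k$, viewed as a representation of $W(Y_m)$, and suppose
that the factors $k+1,\dots,m$ act through $A$. Then $M$ is a pure
$A^{\otimes(m-k)}$-module of degree $d$.

For $k=m$, this is pointwise purity at $(x,\dots,x,y)$. For $k<m$, pull $M$ back to
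$V_{k+1}^*$. The logarithm of the local monodromy is the element $\eta$ of the factor
$k+1$, up to a nonzero scalar. By Theorem \ref{Weil}(c), the spaces $\gr^0M$, $\gr^1M$
and $\gr^2M$ are pure sheaves on $Y_{k+1}$, of degrees $d-1$, $d$ and $d+1$. They are
semisimple on $\pi(Y_{k+1})$ by Theorem \ref{Weil}(b), and hence on the factor $k+1$,
which is a normal subgroup. By induction, they are pure modules over the remaining
factors. This completes the induction, and we take $k=0$ and $M=D^\lambda$.
\end{proof}

A pure module need not be a sum of outer tensor products. However, it degenerates to
such a sum, and this is enough for an upper bound.

\begin{prop}\label{bound}
Let $M$ and $M'$ be pure $A^{\otimes r}$-modules of degree $0$. If
$\Ext^{i,j}_{A^{\otimes r}}(M,M')\neq0$, then $j\in\Z$ and $j\leq\alpha i$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. As $\gr^kM$ is semisimple over
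$A$, we have $A_1M^k\subseteq M^{k+1}$. By \eqref{A2}, it follows that
$$
(A_d\otimes A')M^k\subseteq M^{k+d}\qquad\text{for }d=0,1,2.
$$
So $\gr M=\bigoplus_k\gr^kM$ is a graded $A\otimes A'$-module, on which
$A_d\otimes A'$ raises $k$ by $d$. We first show that
\begin{equation}\label{semicontinuity}
\dim\Ext^{i,j}(M,M')\leq\dim\Ext^{i,j}(\gr M,\gr M').
\end{equation}
Split the filtration of $M$ by graded subspaces, and let $g_t$ act by $t^k$ on the
$k^{th}$ summand. Let $b\in A_d\otimes A'$ act by $t^{-d}g_tbg_t^{-1}$. This is a
polynomial family of graded module structures on $M$, whose value at $t=0$ is $\gr M$.
Do the same for $M'$. For $t\neq0$, the two modules are isomorphic to the twists of $M$
and $M'$ by one and the same graded automorphism of $A\otimes A'$, so the dimension of
$\Ext^{i,j}$ is unchanged. Upper semicontinuity for the cohomology of the bar complex
gives \eqref{semicontinuity}.

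Next we decompose $\gr M$. Consider the multiplication map
$$
Q=A\otimes_{A_0}\gr^0M\longrightarrow\gr M.
$$
The element $\eta$ maps $\gr^0M$ isomorphically onto $\gr^2M$. In particular, $\gr^0M$
belongs to the principal block of $A$. So $\Soc_AQ=A_2\otimes_{A_0}\gr^0M$ has the same
dimension as $\gr^0M$, and it maps onto $\gr^2M$. The map is thus injective on
$\Soc_AQ$, hence injective, and we regard $Q$ as a submodule of $\gr M$.

Since $Q$ is injective over $A$, it has a complement in the category of $A$-modules
graded by $k$. The complement lies in $\gr^1M$, so it is killed by $\Rad A$. As $Q$ has
no socle in $\gr^1M$, the complement must be
$$
L=\gr^1M\cap\Soc_A(\gr M),
$$
which is a graded $A\otimes A'$-submodule. Thus $\gr M=Q\oplus L$. The $A'$-module $L$
is a direct summand of $\gr^1M$, so it is pure of degree $0$, while $\gr^0M$ is pure of
degree $-1$. Decomposing $\gr^0M$ and $L$ under $A_0$, we find that
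$$
\gr M\simeq\bigoplus_K K\boxtimes M_K,
$$
where $K$ runs through the modules of Lemma \ref{weight one} and each $M_K$ is a pure
$A'$-module of degree $0$. The same holds for $M'$.

By the K\"unneth formula, $\Ext^{i,j}(\gr M,\gr M')$ is a sum of spaces
$$
\Ext_A^{i_1,j_1}(K,K')\otimes\Ext_{A'}^{i_2,j_2}(M_K,M'_{K'}),
$$
where $i_1+i_2=i$ and $j_1+j_2=j$. Lemma \ref{weight one} and the induction hypothesis
finish the proof.
\end{proof}

\section{Graded extension groups}

We first treat the numbers $E^{i,j}_{\lambda\mu}$, and then identify the weight grading
with the KLR grading.

\begin{prop}\label{slope}
Let $e\geq2$.
\begin{itemize}
\item[(a)]
If $E^{i,j}_{\lambda\mu}\neq0$, then $j\in\Z$ and $i\leq j\leq\alpha i$.
\item[(b)]
For each block of positive weight, there is a constant $c$ such that, for every $i$,
we have $E^{i,j}_{\lambda\mu}\neq0$ for some $\lambda,\mu$ in the block and some
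$j\geq\alpha i-c$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The weight grading is positive, which gives $j\geq i$. For the rest of the proof
we use the $\sigma$-grading of Proposition \ref{restriction}, as Lemma
\ref{independent} allows. Restriction to $A^{\otimes m}$ preserves $j$, and it is
injective by Theorem \ref{Du}. Now apply Proposition \ref{bound}.

(b) Regard $A$ as the first factor of $A^{\otimes m}$. We claim that some $D^\mu$ in
the block is not projective over $A$. Let $w\geq1$ be the weight, and obtain $\nu$ from
the $e$-core by adding $ew$ nodes to its first row. If the claim were false, the Specht
module of $\nu$ would be projective over $A$, and so would its lift to $F[[h]]$.
An indecomposable projective lattice has as its character either a sum of two
consecutive hooks or a single non-hook. The corresponding characters of $S_e$ vanish
on $e$-cycles. But $\nu$ has exactly one removable rim $e$-hook, so its character does
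not vanish on an $e$-cycle, by the Murnaghan-Nakayama rule. This proves the claim.

Let $K=A/\Rad A$. As $A$ is self-injective, the space
$$
\Ext^i_{\Hecke_n}(\Hecke_n\otimes_AK,D^\mu)\simeq\Ext^i_A(K,D^\mu)
$$
is nonzero for every $i$. By the resolutions in the proof of Lemma \ref{weight one},
the values of $j$ which occur in it are within a bounded distance of $\alpha i$.
The module $\Hecke_n\otimes_AK$ has a finite filtration by shifts of the $D^\lambda$,
and (b) follows.
\end{proof}

\begin{lem}\label{compare}
Let $e\geq3$, and let $B$ be the basic algebra of a block of weight $w$. Consider any
positive $\Z$-grading on $B$ such that $\dim B_d=\dim B_{2w-d}$ for all $d$. Then
$B_{\geq k}=\Rad^kB$ for all $k\geq0$.
\end{lem}
\begin{proof}
We obtain $B$ from the block by an idempotent of degree $0$ for the weight grading, so
$B$ inherits that grading. As $\alpha<2$, Proposition \ref{slope}(a) shows that
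$E^{1,j}_{\lambda\mu}=0$ unless $j=1$. So, for the weight grading, $B$ is generated in
degrees $0$ and $1$, and $\Rad^kB$ is the part of degree $\geq k$. The trace of
Proposition \ref{positive} then gives
$$
\dim\Rad^kB+\dim\Rad^{2w+1-k}B=\dim B\qquad(0\leq k\leq2w+1).
$$
For the given grading, we have $\Rad^kB\subseteq B_{\geq k}$ and
$$
\dim B_{\geq k}+\dim B_{\geq2w+1-k}=\dim B.
$$
Hence all the inclusions are equalities.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $F$ have characteristic zero, and let $q\in F$ be a primitive $e^{th}$ root of
unity with $e\geq3$. Give $\Hecke_n$ the KLR grading.
\begin{itemize}
\item[(a)]
If $\Ext^{i,j}_{\Hecke_n}(D^\lambda,D^\mu)\neq0$, then
$$
i\leq j\leq\frac{e}{e-1}\,i.
$$
\item[(b)]
In each block of positive weight, the largest $j$ which occurs for a given $i$ differs
from $ei/(e-1)$ by a bounded amount.
\item[(c)]
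For $0\leq i\leq e-2$, the dimension of $\Ext^i_{\Hecke_n}(D^\lambda,D^\mu)$ is the
coefficient of $v^i$ in $\bigl(C(-v)^{-1}\bigr)_{\lambda\mu}$.
\end{itemize}
\end{thm}
\begin{proof}
Lemma \ref{compare} applies to the weight grading and, by Theorem \ref{KLR}, to the KLR
grading. So both graded basic algebras are isomorphic to
$\bigoplus_k\Rad^kB/\Rad^{k+1}B$, compatibly with the labels of simple modules.
Therefore $\dim\Ext^{i,j}(D^\lambda,D^\mu)=E^{i,j}_{\lambda\mu}$, and (a) and (b) are
Proposition \ref{slope}.

By (a), a nonzero $\Ext^{i,j}$ satisfies $0\leq j-i\leq i/(e-1)$. Hence $j=i$ whenever
$i\leq e-2$ or $j\leq e-2$. Now (c) follows from \eqref{Euler}.
\end{proof}

\begin{cor}\label{quadratic}
If $e\geq4$, the basic algebra of every block of $\Hecke_n$ is the path algebra of its
quiver modulo quadratic relations. If $e=3$, quadratic and cubic relations suffice.
\end{cor}
\begin{proof}
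The arrows have degree $1$, and the minimal relations have degree at most $2e/(e-1)$.
\end{proof}

Let $\mathcal S$ be the $q$-Schur algebra $\mathcal S_{n,n}$, and let $L(\lambda)$ be the
simple module which the Schur functor sends to $D^\lambda$.

\begin{cor}
Let $e\geq4$ and $i\leq e-2$. For all $e$-restricted $\lambda$ and $\mu$, the Schur
functor induces a surjection
$$
\Ext^i_{\mathcal S}(L(\lambda),L(\mu))\longrightarrow
\Ext^i_{\Hecke_n}(D^\lambda,D^\mu).
$$
\end{cor}
\begin{proof}
Let $S$ be the basic algebra of the relevant block of $\mathcal S$, so that $B=fSf$ for
an idempotent $f$. By \cite{A2,SW}, $S$ has a positive grading, with $f\in S_0$, for
which $fSf$ has the graded Cartan matrix $C(v)$. By Lemma \ref{compare}, we may use
this grading on $B$. An extension between two simple $B$-modules is then given by a
linear form on $B_1=fS_1f$. The same form defines an $S$-module of length two on which
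$S_{\geq2}$ acts as zero. This settles $i=1$.

For $i\leq e-2$, we have $\Ext_B^i=\Ext_B^{i,i}$. In the reduced bar complex over $B_0$,
the latter is a quotient of the dual of $B_1^{\otimes i}$. So it is spanned by Yoneda
products of classes in $\Ext^1_B$. The Schur functor is exact, and hence it respects
these products.
\end{proof}

\begin{rem}
For $e=2$, Proposition \ref{slope} gives $i\leq j\leq2i$ for the weight grading, with
optimal slope. The proof of Lemma \ref{compare} does not apply in that case, and we
make no claim about the KLR grading.
\end{rem}

\section{Examples}

Write $C(v)=1+C_1v+C_2v^2+\cdots$. By Theorem \ref{main}(c), the matrices of dimensions
of the first extension groups are as follows, in a block of any weight.
$$
\begin{array}{c|c|c}
i&\bigl(\dim\Ext^i(D^\lambda,D^\mu)\bigr)&\text{valid for}\\\hline
1&C_1&e\geq3\\
2&C_1^2-C_2&e\geq4\\
3&C_1^3-C_1C_2-C_2C_1+C_3&e\geq5
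\end{array}
$$

Take $e=n=4$. The principal block has the simple modules labelled by $(1^4)$,
$(2,1,1)$ and $(3,1)$. The graded decomposition matrix computed in \cite[Section 6]{A2}
gives $C(v)=(1+v^2)+v\Gamma$. We have
$$
\Gamma=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad
\Pi=\Gamma^2-1=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
$$
and
$$
C(-v)^{-1}=1+\Gamma v+\Pi v^2-\Pi v^4-\cdots.
$$
So there are four arrows and three relations. The two paths of length two between the
end vertices are zero, and the two cycles of length two at the middle vertex are equal.
The coefficient of $v^3$ vanishes, whereas $\Ext^3$ has the matrix $\Pi$ and lies in
degree $j=4$. Thus the upper bound in Theorem \ref{main}(a) is attained, and the
formula in (c) fails at $i=e-1$. By the proof of Lemma \ref{weight one}, both things
happen for $n=e$, for every $e\geq3$.

Finally, take $e=n=3$. The quiver has two vertices and two opposite arrows $a$ and $b$,
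and the relations are $aba=bab=0$. So the cubic relations in Corollary
\ref{quadratic} are needed.

\begin{thebibliography}{BEM}

\bibitem[A1]{A1} S.~Ariki, On the decomposition numbers of the Hecke algebra of
$G(m,1,n)$, J. Math. Kyoto Univ. 36 (1996).

\bibitem[A2]{A2} S.~Ariki, Graded $q$-Schur algebras, arXiv preprint, 2009.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality patterns in
representation theory, J. Amer. Math. Soc. 9 (1996).

\bibitem[BEM]{BEM} D.~Benson, K.~Erdmann and A.~Mikaelian, Cohomology of Hecke algebras,
Homology Homotopy Appl. 12 (2010).

\bibitem[BBK]{BBK} S.~Brenner, M.~Butler and A.~King, Periodic algebras which are almost
Koszul, Algebr. Represent. Theory 5 (2002).

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and
Khovanov-Lauda algebras, Invent. Math. 178 (2009).

\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for
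cyclotomic Hecke algebras, Adv. Math. 222 (2009).

\bibitem[CT]{CT} J.~Chuang and K.~M.~Tan, Filtrations in Rouquier blocks of symmetric
groups and Schur algebras, Proc. London Math. Soc. 86 (2003).

\bibitem[CTu]{CTu} J.~Chuang and W.~Turner, Cubist algebras, Adv. Math. 217 (2008).

\bibitem[De1]{De1} P.~Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).

\bibitem[De2]{De2} P.~Deligne, Finitude de l'extension de $\Q$ engendr\'ee par des traces
de Frobenius, en caract\'eristique finie, Mosc. Math. J. 12 (2012).

\bibitem[Du]{Du} J.~Du, The Green correspondence for the representations of Hecke
algebras of type $A_{r-1}$, Trans. Amer. Math. Soc. 329 (1992).

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, Characters of finite Coxeter groups and
Iwahori-Hecke algebras, Oxford University Press, 2000.

\bibitem[HN]{HN} D.~Hemmer and D.~Nakano, Specht filtrations for Hecke algebras of type
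$A$, J. London Math. Soc. 69 (2004).

\bibitem[HM]{HM} J.~Hu and A.~Mathas, Graded cellular bases for the cyclotomic
Khovanov-Lauda-Rouquier algebras of type $A$, Adv. Math. 225 (2010).

\bibitem[IM]{IM} Y.~Ihara and M.~Matsumoto, On Galois actions on profinite completions of
braid groups, Contemp. Math. 186 (1995).

\bibitem[KN]{KN} A.~Kleshchev and D.~Nakano, On comparing the cohomology of general linear
and symmetric groups, Pacific J. Math. 201 (2001).

\bibitem[La]{La} L.~Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands,
Invent. Math. 147 (2002).

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots of
unity and crystal bases of quantum affine algebras, Comm. Math. Phys. 181 (1996).

\bibitem[Ma]{Ma} I.~Marin, Caract\`eres de rigidit\'e du groupe de
Grothendieck-Teichm\"uller, Compos. Math. 142 (2006).

\bibitem[SGA]{SGA} A.~Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1),
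Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SVV]{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot, Koszul duality of affine
Kac-Moody algebras and cyclotomic rational double affine Hecke algebras,
Adv. Math. 262 (2014).

\bibitem[SW]{SW} C.~Stroppel and B.~Webster, Quiver Schur algebras and $q$-Fock space,
arXiv:1110.1115.

\bibitem[U]{U} K.~Uno, On representations of non-semisimple specialized Hecke algebras,
J. Algebra 149 (1992).

\end{thebibliography}

\end{document}
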